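\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\bI}{\mathbf{I}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\lam}{\lambda}
\newcommand*{\Tmix}{T_{\mathrm{mix}}}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A Short Proof of the Computational Threshold for Independent Sets of a Given Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davies and Perkins found the density $\alpha_c(\Delta)$ at which approximately counting independent sets of a given size in graphs of maximum degree $\Delta$ becomes hard. We give a short proof of both halves of their theorem. It uses two of the results about the hard-core model that their proof uses: rapid mixing below the uniqueness threshold and hardness above it. It needs no zero-free region, central limit theorem, local limit theorem or variance estimate. The reduction has linear size, and so also shows that above $\alpha_c(\Delta)$ even an approximation within a factor $e^{cn}$ is hard.
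\end{abstract}

\section{Introduction}

Let $\cI_k(G)$ be the family of independent sets of size $k$ in a graph $G$, and let $i_k(G)=|\cI_k(G)|$. These numbers are the coefficients of the partition function of the \emph{hard-core model}, which at fugacity $\lam\ge0$ gives an independent set $I$ the probability
\[ \mu_{G,\lam}(I)=\frac{\lam^{|I|}}{Z_G(\lam)}\,,\qquad\text{where}\quad Z_G(\lam)=\sum_{k\ge0}i_k(G)\lam^k\,. \]
For graphs of maximum degree $\Delta\ge3$, the complexity of approximating $Z_G(\lam)$ changes at
\[ \lam_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}\le 4\,. \]
Below this value there are efficient algorithms~\cite{Wei06,CLV21}, and above it there are none unless NP=RP~\cite{Sly10,SS14,GSV16}. Davies and Perkins~\cite{DP23} proved that a single coefficient $i_{\lfloor\alpha n\rfloor}(G)$ of an $n$-vertex graph has a threshold too, at the density
\[ \alpha_c(\Delta)=\frac{\lam_c(\Delta)}{1+(\Delta+1)\lam_c(\Delta)}\,. \]

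To pass between the two problems, in either direction, one must show that a hard-core sample has a prescribed size with non-negligible probability. In~\cite{DP23} this is done by placing the mean at the target and then applying a limit theorem. We show instead that the target is hit somewhere along a short list of hard-core models, and we never determine where. The algorithm varies the fugacity, and the reduction varies the graph. In both cases the reason for a hit is that a sequence with bounded steps cannot get from one side of the target to the other without coming close to it.

\subsection{Preliminaries}

Throughout, $\Delta\ge3$ and $\alpha>0$ are constants, and $\lfloor\alpha n\rfloor$ is taken to be available to our algorithms. A number $\hat z$ is a \emph{relative $\eps$-approximation} to $z$ if $e^{-\eps}z\le\hat z\le e^{\eps}z$. An \emph{FPRAS} finds such an approximation with probability at least $3/4$ in time polynomial in $n$ and $1/\eps$. Taking the median of $O(\log(1/\delta))$ runs lowers the failure probability to $\delta$. An \emph{efficient sampling scheme} produces a sample within total variation distance $\eps$ of its target in time polynomial in $n$ and $\log(1/\eps)$. The \emph{occupancy fraction} $\alpha_G(\lam)=\lam Z_G'(\lam)/(nZ_G(\lam))$ is the mean of $|I|/n$ under $\mu_{G,\lam}$.

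For an independent set $J$ in an $n$-vertex graph of maximum degree at most $\Delta$, let $F(J)$ be the number of vertices $v\notin J$ for which $J\cup\{v\}$ is independent. Counting the pairs $(J,v)$, and noting that each vertex of $J$ rules out at most $\Delta+1$ choices of $v$, we get
\begin{equation}\label{eqCount}
(j+1)\,i_{j+1}(G)=\sum_{J\in\cI_j(G)}F(J)\,,\qquad n-(\Delta+1)|J|\le F(J)\le n\,.
\end{equation}

\subsection{Main results}

We give a new proof of the following theorem.

\begin{theorem}[Davies and Perkins~\cite{DP23}]\label{thmMain}
Let $\Delta\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itmAlg} If $\alpha<\alpha_c(\Delta)$, then on $n$-vertex graphs $G$ of maximum degree at most $\Delta$ the number $i_{\lfloor\alpha n\rfloor}(G)$ has an FPRAS, and the uniform distribution on $\cI_{\lfloor\alpha n\rfloor}(G)$ has an efficient sampling scheme.
\item\label{itmHard} If $\alpha_c(\Delta)<\alpha<1/2$, then $i_{\lfloor\alpha n\rfloor}(G)$ has no FPRAS on $n$-vertex $\Delta$-regular graphs, unless \textup{NP=RP}.
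\end{enumerate}
\end{theorem}

Beyond Hoeffding's inequality and the weak law of large numbers, the proof quotes two results, Theorems~\ref{thmMix} and~\ref{thmHC} below. Both concern the hard-core model with no constraint on the size, and both are also inputs to the original proof.

The original proof of~\ref{itmAlg} uses in addition the zero-free region of Peters and Regts~\cite{PR19}, the central limit theorem of Michelen and Sahasrabudhe~\cite{MS19}, upper and lower bounds on the variance of $|I|$, an extremal bound on the occupancy fraction, and the analysis of a noisy binary search. Here all of these are replaced by~\eqref{eqCount} and Lemma~\ref{lemHit}, and the sampler keeps the running time of~\cite{DP23} up to logarithmic factors. The original proof of~\ref{itmHard} uses Gnedenko's local limit theorem and a variance bound, which we replace by the weak law.

Our reduction enlarges the input graph by only a constant factor. This gives the stronger form of hardness that Davies and Perkins ask for at the end of their Section~3. We know of no earlier proof of it.

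\begin{theorem}\label{thmExp}
Let $\Delta\ge3$ and $\alpha_c(\Delta)<\alpha<1/2$. There is $c>0$ such that, unless \textup{NP=RP}, no randomized polynomial-time algorithm approximates $i_{\lfloor\alpha n\rfloor}(G)$ within a factor $e^{cn}$, with probability at least $3/4$, on $n$-vertex $\Delta$-regular graphs.
\end{theorem}

\subsection{Related work}

Several ingredients come from~\cite{DP23}: the telescoping product for counting, the use of $K_{\Delta,\Delta}$ and $K_{\Delta+1}$ as padding, and the observation that a rapidly mixing Glauber dynamics must visit size $k$ if there is substantial mass on both sides of $k$. There the mass on both sides is supplied by the central limit theorem. Rejection sampling for a given size goes back to Jerrum and Sinclair~\cite{JS89}, and amplifying a crude approximation by taking disjoint copies is a standard device (see~\cite{SJ89}). The count~\eqref{eqCount} is the one behind Cutler and Radcliffe's lower bound on the number of independent sets~\cite{CR14}.

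The closest work to our sampler is that of Kuchukova, Vempala and Zhang~\cite[Section~7]{KVZ26} on hard spheres and other continuum point processes. They obtain a configuration with $k$ points by trying a grid of activities, assuming a spectral gap at every activity up to one at which the mean number of points is at least $k$. The idea of scanning a grid with only a mixing hypothesis is therefore already in their paper. Our version makes no use of the mean, so it needs no occupancy bound and no passage from the mean to a tail probability: monotonicity of the first $k+1$ terms of $Z_G$ takes their place. Their paper does not treat Theorem~\ref{thmMain}.

Stronger forms of Theorem~\ref{thmMain}\ref{itmAlg} are known. Jain, Perkins, Sah and Sawhney~\cite{JPSS22} give a deterministic counting algorithm and a near-linear sampler by way of a local central limit theorem for the hard-core model. Jain, Michelen, Pham and Vuong~\cite{JMPV23} prove optimal mixing of the down-up walk using an Edgeworth expansion. Both proofs rely on zero-freeness and Fourier analysis, and we do not recover their stronger conclusions.

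\subsection{Further questions}

Section~\ref{secAlg} uses the strict inequality $\alpha<\alpha_c(\Delta)$ only to apply Theorem~\ref{thmMix}. It would cover $\alpha=\alpha_c(\Delta)$ given a polynomial mixing bound that is uniform over $0<\lam\le\lam_c(\Delta)$. Polynomial mixing at $\lam_c(\Delta)$ itself is proved in~\cite{CCYZ25,CJ25}. We expect those arguments to give the uniform bound, but their mixing theorems are stated at the single fugacity, and we do not claim the endpoint here. Our method also makes essential use of randomness.

\begin{question}
Can the deterministic algorithm of~\cite{JPSS22} be replaced by one whose analysis uses only real fugacities?
\end{question}

\section{Algorithms}\label{secAlg}

A step of the \emph{Glauber dynamics} for $\mu_{G,\lam}$ picks a uniform vertex $v$ and moves from $I$ to $I\cup\{v\}$ with probability $\lam/(1+\lam)$, and to $I\setminus\{v\}$ otherwise. A move to a set that is not independent is refused. The chain has stationary distribution $\mu_{G,\lam}$, and each step changes $|I|$ by at most one. Let $\Tmix(\eps)$ be the number of steps after which it is within total variation distance $\eps$ of $\mu_{G,\lam}$ from every starting state.

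\begin{theorem}[Chen, Liu and Vigoda~\cite{CLV21}]\label{thmMix}
For $\Delta\ge3$ and $0<\lam_*<\lam_c(\Delta)$ there is a constant $C$ such that $\Tmix(\eps)\le Cn\log(n/\eps)$ for all $0<\lam\le\lam_*$, all $0<\eps\le1/4$, and all $n$-vertex graphs of maximum degree at most $\Delta$.
\end{theorem}

Fix $\alpha<\alpha_c(\Delta)$. By the definition of $\alpha_c(\Delta)$ we can fix a rational $\lam_*<\lam_c(\Delta)$ with
\begin{equation}\label{eqLamStar}
\alpha\le\frac{\lam_*}{1+(\Delta+1)\lam_*}\,,\qquad\text{that is,}\qquad 1-(\Delta+1)\alpha\ge\frac{\alpha}{\lam_*}\,.
\end{equation}
Let $G$ have $n$ vertices and maximum degree at most $\Delta$, and let $1\le k\le\alpha n$; the case $k=0$ is trivial. We drop $G$ from the notation. Let $T=O(n\log n)$ be an integer, at least $n$, that bounds $\Tmix(1/4)$ for all $0<\lam\le\lam_*$. For $s=0,\dots,n$ let $\mu_s$ be the hard-core model at fugacity $\lam_s=s\lam_*/n$.

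\subsection{Approximate sampling}

The sampler tries each of $\mu_1,\dots,\mu_n$ the same number of times. The greedy fallback always succeeds, because $k<n/(\Delta+1)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\caption{Scan-$k$}
\Input{$G$, an integer $1\le k\le\alpha n$, and $\eps\in(0,1)$}
Let $R=\lceil 500\,T\log(2/\eps)\rceil$\;
For each $s=1,\dots,n$, use the Glauber dynamics to draw $R$ independent samples, each within total variation distance $\eps/(2nR)$ of $\mu_s$\;
Output the first sample of size $k$. If there is none, output a greedily built member of $\cI_k$\;
\end{algorithm}

\begin{theorem}\label{thmSample}
The output of Scan-$k$ is within total variation distance $\eps$ of the uniform distribution on $\cI_k$. The algorithm makes $O(n^3\log n\,\log(n/\eps)\log(2/\eps))$ Glauber steps.
\end{theorem}

It is enough to know that one of the fugacities is a good one.

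\begin{lemma}\label{lemHit}
There is $s\in\{1,\dots,n\}$ with $\mu_s(\cI_k)\ge 1/(500\,T)$.
\end{lemma}

\begin{proof}
Let $\cS$ be the family of independent sets of size less than $k$, so that $\mu_0(\cS)=1$.

Suppose first that $\mu_n(\cS)>1/2$. For $j<k$, \eqref{eqCount} and~\eqref{eqLamStar} give
\[ (j+1)\,i_{j+1}\ge\big(1-(\Delta+1)\alpha\big)n\,i_j\ge\frac{\alpha n}{\lam_*}\,i_j\ge\frac{j+1}{\lam_*}\,i_j\,. \]
So $i_j\lam_*^j$ is nondecreasing for $0\le j\le k$, and $\mu_n(\cI_k)\ge\mu_n(\cS)/k\ge1/(2T)$.

Otherwise, let $s\ge1$ be the least index with $\mu_s(\cS)\le1/2$. By~\eqref{eqCount} we have $Z'(\lam)\le nZ(\lam)$ for $\lam\ge0$, and hence $Z(\lam_s)\le e^{\lam_*}Z(\lam_{s-1})\le e^4Z(\lam_{s-1})$. Raising the fugacity does not decrease any weight $\lam^{|I|}$, so
\[ \mu_s(\cS)\ge e^{-4}\mu_{s-1}(\cS)\ge e^{-4}/2\,. \]
Run the Glauber dynamics $\bI_0,\bI_1,\dots,\bI_T$ for $\mu_s$, starting from $\bI_0\sim\mu_s$. Whatever $\bI_0$ is, $\bI_T$ lies outside $\cS$ with probability at least $1/2-1/4$. A trajectory that starts in $\cS$ and ends outside it must pass through $\cI_k$. Since every $\bI_t$ has law $\mu_s$,
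\[ \frac{e^{-4}}{8}\le\Pr(\bI_0\in\cS,\ \bI_T\notin\cS)\le\sum_{t=1}^T\Pr(\bI_t\in\cI_k)=T\mu_s(\cI_k)\,. \]
Finally, $8e^4<500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSample}]
Suppose the $nR$ samples were exact. Conditioned on all their sizes, any sample of size $k$ is uniform on $\cI_k$. By Lemma~\ref{lemHit}, the probability that there is no such sample is at most $(1-1/(500\,T))^R\le\eps/2$. Using approximate samples changes the law of the output by at most $nR\cdot\eps/(2nR)=\eps/2$. By Theorem~\ref{thmMix}, each sample takes $O(n\log(n/\eps))$ steps.
\end{proof}

\subsection{Approximate counting}

We use the standard reduction to sampling, as in~\cite{DP23}. Let $f_j$ be the mean of $F$ over $\cI_j$. By~\eqref{eqCount},
\[ i_k=\prod_{j=0}^{k-1}\frac{f_j}{j+1}\,, \]
and for $j<k$ the values of $F$ on $\cI_j$ lie in $[\beta n,n]$, where $\beta=1-(\Delta+1)\alpha>0$. Given $\eps\in(0,1)$, estimate each $f_j$ by the average of $F$ over $M=\lceil 2k^2\log(16k)/(\beta\eps)^2\rceil$ independent uniform samples from $\cI_j$. By Hoeffding's inequality, an estimate errs by more than $\beta n\eps/(2k)$ with probability at most $1/(8k)$. Otherwise it is a relative $\eps/k$-approximation to $f_j$. The product is therefore a relative $\eps$-approximation to $i_k$ with probability at least $7/8$. Drawing the $kM$ samples with Scan-$j$, each with error $1/(8kM)$, costs at most a further $1/8$. This proves Theorem~\ref{thmMain}\ref{itmAlg}.

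\section{Hardness}\label{secHard}

Fix $\Delta\ge3$ and $\alpha\in(\alpha_c(\Delta),1/2)$. We show that a supercritical partition function is, up to a polynomial factor, an explicit positive combination of counts at density $\alpha$.

\begin{theorem}\label{thmReduction}
There are a rational $\lam>\lam_c(\Delta)$ and constants $C,L,n_0$ with the following property. Given a $\Delta$-regular graph $G$ on $n\ge n_0$ vertices, one can compute in polynomial time $\Delta$-regular graphs $G_0,\dots,G_r$, where $G_b$ has $N_b\le Ln$ vertices, and positive rationals $w_0,\dots,w_r$, such that
\begin{equation}\label{eqReduction}
n^{-C}Z_G(\lam)\le\sum_{b=0}^r w_b\,i_{\lfloor\alpha N_b\rfloor}(G_b)\le n^{C}Z_G(\lam)\,.
\end{equation}
\end{theorem}

We combine this with the hardness of the hard-core model. Part~\ref{itmSSexp} below is stated in the introduction of~\cite{SS14} (see also~\cite{GSV15}), and is not needed for the proof of Theorem~\ref{thmMain}.

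\begin{theorem}[\cite{Sly10,SS14,GSV16}]\label{thmHC}
Let $\Delta\ge3$ and $\lam>\lam_c(\Delta)$, and suppose that $\mathrm{NP}\ne\mathrm{RP}$. On $n$-vertex $\Delta$-regular graphs,
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itmSS} there is no FPRAS for $Z_G(\lam)$; and
\item\label{itmSSexp} for some $c_0>0$, no randomized polynomial-time algorithm approximates $Z_G(\lam)$ within a factor $e^{c_0n}$ with probability at least $3/4$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thmMain}\ref{itmHard} and~\ref{thmExp}]
Given an FPRAS at density $\alpha$, estimate every count in~\eqref{eqReduction} within a factor $e$, each with failure probability at most $1/(4(r+1))$. With probability at least $3/4$ this determines $\log Z_G(\lam)$ to within $1+C\log n$. Now apply the procedure to $m$ disjoint copies of $G$, whose partition function is $Z_G(\lam)^m$, and divide by $m$. The error becomes $(1+C\log(mn))/m$, which is at most $\eps$ for some $m\ge n_0$ polynomial in $n$ and $1/\eps$. This is an FPRAS for $Z_G(\lam)$, so NP=RP by Theorem~\ref{thmHC}\ref{itmSS}.

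For Theorem~\ref{thmExp} take $c=c_0/(2L)$. Estimating each count within a factor $e^{cN_b}$ determines $\log Z_G(\lam)$ to within $c_0n/2+C\log n$. This is at most $c_0n$ for large $n$, and small graphs can be handled exactly, so Theorem~\ref{thmHC}\ref{itmSSexp} applies.
\end{proof}

It remains to prove Theorem~\ref{thmReduction}. We pad $G$ with complete bipartite graphs until the density of a hard-core sample is above $\alpha$, and then add cliques one at a time until it is below $\alpha$.

\subsection*{Constructing the graphs $G_b$}

The two padding graphs have partition functions $1+(\Delta+1)\lam$ and $2(1+\lam)^\Delta-1$. For $\lam>0$, Bernoulli's inequality $(1+\lam)^{1-\Delta}>1-(\Delta-1)\lam$ gives
\[ \alpha_{K_{\Delta+1}}(\lam)=\frac{\lam}{1+(\Delta+1)\lam}<\frac{\lam}{2(1+\lam)-(1+\lam)^{1-\Delta}}=\alpha_{K_{\Delta,\Delta}}(\lam)\,. \]
So the two open subsets of $(\lam_c(\Delta),\infty)$ defined by $\alpha_{K_{\Delta+1}}(\lam)<\alpha$ and by $\alpha_{K_{\Delta,\Delta}}(\lam)>\alpha$ cover that interval. The first is nonempty because $\alpha>\alpha_c(\Delta)$, and the second because $\alpha<1/2$. By connectedness they intersect, and we fix a rational $\lam$ in both. Then
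\[ x=2\Delta\big(\alpha_{K_{\Delta,\Delta}}(\lam)-\alpha\big)\qquad\text{and}\qquad y=(\Delta+1)\big(\alpha-\alpha_{K_{\Delta+1}}(\lam)\big) \]
are positive. Fix positive integers $A$ and $B$ with $Ax>1$ and $Ax-By<-1$.

Let $r=Bn$. For $0\le b\le r$, let $H_b$ be the disjoint union of $An$ copies of $K_{\Delta,\Delta}$ and $b$ copies of $K_{\Delta+1}$, and let $G_b$ be the disjoint union of $G$ and $H_b$. This graph is $\Delta$-regular, and $N_b\le Ln$ with $L=1+2\Delta A+(\Delta+1)B$. Put
\[ k_b=\lfloor\alpha N_b\rfloor\,,\qquad w_b=\frac{\lam^{k_b}}{Z_{H_b}(\lam)}\,,\qquad p_b=\mu_{G_b,\lam}\big(\cI_{k_b}(G_b)\big)\,. \]
The weights can be computed in polynomial time, since $Z_{H_b}$ is the product of the partition functions of its components.

\subsection*{Proving~\eqref{eqReduction}}

As $Z_{G_b}=Z_GZ_{H_b}$, the sum in~\eqref{eqReduction} equals $Z_G(\lam)\sum_b p_b$. Trivially $\sum_bp_b\le Bn+1$, so we need only a lower bound.

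Regard the graphs as nested, $G_0\subset\dots\subset G_r$, and let $\bI\sim\mu_{G_r,\lam}$. The restrictions of $\bI$ to the components of $G_r$ are independent hard-core samples. In particular $\bI_b=\bI\cap V(G_b)$ has law $\mu_{G_b,\lam}$. For a union $H$ of components, define the \emph{excess}
\[ \ex(H)=|\bI\cap V(H)|-\alpha|V(H)|\,. \]
Each $K_{\Delta,\Delta}$ of the padding has mean excess $x$, and each $K_{\Delta+1}$ has mean excess $-y$. By the weak law of large numbers, $\ex(H_0)/n\to Ax>1$ and $\ex(H_r)/n\to Ax-By<-1$ in probability. The laws of these variables depend on $G$ only through $n$, and $|\ex(G)|\le n$ always. Hence there is $n_0\ge2$ such that for all $G$ with $n\ge n_0$,
\[ \Pr\big(\ex(G_0)>0>\ex(G_r)\big)\ge1/2\,. \]

Adding a clique lowers the excess by at most $\alpha(\Delta+1)<\Delta$. On the event above, the last $b$ with $\ex(G_b)\ge0$ therefore has $\ex(G_b)<\Delta$, and so $k_b\le|\bI_b|\le k_b+\Delta$. By~\eqref{eqCount} we have $i_{j+1}(G_b)\le Ln\,i_j(G_b)$, which gives $\Pr(|\bI_b|=k_b+d)\le(\lam Ln)^dp_b$ for every $b$ and every $d\ge0$. A union bound now yields
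\[ \frac12\le\sum_{b=0}^r\sum_{d=0}^{\Delta}\Pr(|\bI_b|=k_b+d)\le(1+\lam Ln)^{\Delta}\sum_{b=0}^rp_b\,. \]
Thus $n^{-C}\le\sum_bp_b\le n^C$ for a suitable constant $C$. This proves Theorem~\ref{thmReduction}. \qed

\medskip

We close by noting that the hardness results do not depend on two of our conventions. First, the reduction need never ask about a count that is zero. Take $B$ as small as possible, so that $Ax-By\ge-1-y$. A maximum independent set of $H_b$ then has excess at least $\big(-1-y+2\Delta A(1/2-\alpha_{K_{\Delta,\Delta}}(\lam))\big)n$. For large $A$ this is at least $n$, and so $i_{k_b}(G_b)>0$ for every $b$.

Second, $\alpha$ need not be computable. Once the constants are fixed, it enters the computation only through the weights $w_b$. Using a rational $\alpha'$ there changes the logarithm of the sum by at most $(|\alpha-\alpha'|Ln+1)|\log\lam|$. The proof of Theorem~\ref{thmExp}, which implies Theorem~\ref{thmMain}\ref{itmHard}, absorbs this error when $\alpha'$ is close enough to $\alpha$.

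\end{document}
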